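\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\half}{\tfrac12}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Sc}{\mathrm{S}}
\newcommand{\ttot}{\tau_{\mathrm{tot}}}

\begin{document}

\title{Optical cancellation of the Doppler effect in a satellite\\ interferometric measurement of the gravitational red-shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An interferometer with one delay line on the ground and another in orbit measures the gravitational red-shift with light alone. The motion of the satellite adds a Doppler delay about $10^5$ times larger than the gravitational one. Existing proposals subtract it after detection, or compensate it actively using orbital data or a reference beam. Here we show that it can be cancelled inside the interferometer by fixed delay lines. A round trip with delays in the ratio $1:2:1$ removes the first-order Doppler effect from both the phase and the wave-packet overlap of each photon. Three crossings of the link, with the ratio $1:3:3:1$, also remove the second-order Doppler effect, so that the leading signal depends only on the positions of the terminals. For short delays, $n$ crossings with binomial weights cancel all orders below $(v/c)^n$ and keep the full gravitational phase. We prove that this order is optimal among two-path interferometers with fixed delays, and that the weights are unique. We derive the signal through order $c^{-3}$ and correct two terms in the signal of the earlier subtraction scheme. For a low orbit, the shortest coherence time that the motion allows drops from about a nanosecond to tens of femtoseconds.
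\end{abstract}

\maketitle

\section{Introduction}

An optical delay line is a clock, since it marks out a fixed interval of its own proper time. Suppose that a light pulse is split into two time bins by a delay line at a ground station (GS) and recombined by a copy of that line on a spacecraft (SC). The fringe then compares two clocks at different gravitational potentials. This optical analogue of the Colella-Overhauser-Werner experiment~\cite{cow,zych,rideout} can be run with single photons, and it is a goal of several mission studies~\cite{pallister,dsql,wu} (see~\cite{mieling} for an overview). For terminals at rest the phase is
\be
\varphi_{\rm gr}=\omega_0\tau_l\,(1+\alpha)\,\Delta U ,\qquad \Delta U:=U_\Sc-U_\G . \label{phigr}
\ee
Here $\omega_0$ is the optical frequency, $\tau_l$ is the delay, $U\approx GM_\oplus/r$ is the potential, and the subscripts G and S label the GS and the SC. We set $c=1$. A nonzero $\alpha$ signals a violation of local position invariance (LPI), which is part of the Einstein Equivalence Principle~\cite{will}. A kilometer of fiber and a low orbit give a phase of about one radian.

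A satellite is not at rest, however. If the range $R$ changes, the two bins acquire a relative delay $-\tau_l\dot R$, which exceeds the gravitational delay by five orders of magnitude~\cite{brodutch,general}. The corresponding phase has been observed with photons reflected from satellites~\cite{vallone}.

Terno, Vedovato, Schiavon, Smith, Magnani, Vallone and Villoresi~\cite{terno} proposed to record both the one-way phase $\varphi_{\rm SC}$ on board and the phase $\varphi_{\rm GS}$ of light reflected back to the ground. The first-order Doppler terms drop out of the combination
\be
\mathcal S:=\varphi_{\rm SC}-\half\varphi_{\rm GS}. \label{Sdef}
\ee
This is the starting point of the present work. It adapts the method of Gravity Probe~A~\cite{gpa}. For clock comparisons, the frequency shift is known to order $c^{-4}$~\cite{linet}, and Doppler-cancelling combinations of three links~\cite{blanchet} and of two links~\cite{qin} have been worked out to order $c^{-3}$. Both combinations retain second-order Doppler terms as large as the red-shift, which are computed from the orbit. For quantum light there are also active methods, which adjust the interferometer using orbital data~\cite{wu}, a classical reference beam~\cite{chapman}, or both~\cite{gressani}.

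In all these methods the Doppler shift is first measured or predicted, and then removed. In particular, each of the two interferometers of Ref.~\cite{terno} sweeps through some $10^5$~rad in a pass. Its wave packets are displaced by up to a fraction of a nanosecond, so shorter photons give no fringe from which anything could be subtracted. The same displacement hides the loss of visibility that gravitational time dilation is predicted to cause~\cite{zych,brodutch}.

We propose an interferometer in which the Doppler delay cancels optically. The light crosses the link more than once, and the order of the two bins is reversed between crossings. The Doppler delays of successive crossings then have opposite signs, while their gravitational delays add. The simplest version uses only the round trip that is already present in Ref.~\cite{terno}. We also determine exactly how many crossings are needed to cancel a given order. To our knowledge neither the scheme nor the bound has appeared before.

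The underlying ideas are familiar in other fields. Reversal is the principle of the spin echo~\cite{hahn}. Binomial weights are used in magnetic resonance~\cite{hore}, and finite differences make atom interferometers insensitive to velocity or acceleration~\cite{kc,dk}. Time-delay interferometry interprets data combinations as virtual interferometers~\cite{tdi}, and in that sense our round trip is a physical realization of $2\mathcal S$. The lower bound uses the classical power-sum argument of the Prouhet-Tarry-Escott problem~\cite{pte}.

Section~\ref{s2} describes the scheme and states the results. Section~\ref{s3} derives the phase, and Sec.~\ref{s4} evaluates it for a circular orbit. The detailed calculations and the proof of optimality are in the Appendices.

\section{Description of the echo interferometer and of its signal}\label{s2}

Let a pulse pass through three unbalanced Mach-Zehnder interferometers (MZIs): one of imbalance $\tau_l$ at the GS, one of imbalance $2\tau_l$ on the SC, and the first one again after returning to the GS. The detector sees five peaks. Exactly two paths contribute to the central one. Path $A$ takes the long arm only on the SC, and path $B$ takes it only on the ground, twice. Thus $A$ leads by $\tau_l$ on the way up and trails by $\tau_l$ on the way down. If the range grows steadily, what $A$ gains in the first crossing it loses in the second. Yet all the extra delay of $A$ is spent in orbit and all that of $B$ on the ground, so the gravitational phase is intact.

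In general, let the light cross the link $n$ times. It visits the terminals in the order $j=0,\dots,n$, with even $j$ at the GS and odd $j$ at the SC. At visit $j$, paths $A$ and $B$ are delayed by $m_j+\half b_j$ and $m_j-\half b_j$, respectively. The \emph{echo interferometer} is defined by
\be
b_j=\sigma_j\binom nj\tau_l,\qquad m_1=\dots=m_{n-1}=:m , \label{echo}
\ee
where $\sigma_j:=(-1)^{j-1}$. The case $n=1$ is the usual one-way experiment. For $n=2$ and $n=3$ the second condition holds without any common delay, with $m=\tau_l$ and $m=\frac32\tau_l$. Relative to the other path, $A$ spends an extra time
\be
\ttot=2^{n-1}\tau_l
\ee
in orbit, and $B$ spends the same extra time on the ground. The routing is discussed in Appendix~\ref{appA}.

Let $\Delta$ be the total delay of $A$ relative to $B$. A photon that reaches the interfering output is found in its two ports with probabilities
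\be
\half\big(1\pm\mathcal V\cos\varphi\big),\quad \varphi=\omega_0\Delta,\quad \mathcal V=e^{-\Delta^2/4\tau_c^2}, \label{prob}
\ee
for a Gaussian packet of coherence time $\tau_c$ (Appendix~\ref{appE}). Cancelling the Doppler effect in $\Delta$ therefore protects both the phase and the visibility.

{\it The signal.---}Write $\vec R:=\vec x_\Sc-\vec x_\G$ and $R:=|\vec R|$ in an Earth-centered inertial frame. Let $\epsilon\sim10^{-5}$ be the order of the velocities, so that $U=\co(\epsilon^2)$. Let $\delta$ be the relative mismatch of the delay lines of the two terminals, taken to be $\co(\epsilon^2)$. For $n=2,3,4$ and arbitrary smooth motion we find
\be
\frac{\varphi}{\omega_0\ttot}=\Big(1-\frac n2\dot R\Big)\big(\chi+D_n\big)+\co(\epsilon^4), \label{main}
\ee
where
\be
\chi=\delta+(1+\alpha)\Delta U-\half\vec R\cdot(\vec a_\G+\vec a_\Sc) \label{chi}
\ee
and, with $\Theta:=R+m$, the Doppler residuals are
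\begin{align}
D_2&=\half\big(\Theta\ddot R-\dot R^2\big),\nonumber\\
D_3&=-\tfrac14\big[(\Theta^2-\tfrac14\tau_l^2)\dddot R-2\Theta\dot R\ddot R+\dot R^3\big],\nonumber\\
D_4&=0 . \label{Dn}
\end{align}
All quantities refer to the instant halfway between the first departure and the last arrival, averaged over the two paths.

The residual $D_2$ is of order $\epsilon^2$ and $D_3$ is of order $\epsilon^3$. No velocity appears in $\chi$. The accelerations are fixed by the positions, because $\vec a_\Sc=\nabla U$ in free fall and $\vec a_\G$ is centripetal. Hence for $n=3$ both the longitudinal and the transverse Doppler effects are absent at the order of the red-shift. For $n=4$ the only third-order effect is the prefactor, which rescales the signal by less than $10^{-4}$.

The acceleration term in Eq.~\eqref{chi} is required by the equivalence principle. Two terminals falling in a uniform field are inertial, so a Doppler-free instrument must give zero for them when $\alpha=\delta=0$. The term is independent of $\alpha$, and the sensitivity to an LPI violation is that of Eq.~\eqref{phigr} with the full delay $\ttot$.

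{\it Higher orders and optimality.---}To compare designs we need a class of motions whose effect is purely kinematic. Call a motion \emph{symmetric} if spacetime is flat, the terminals are identical, and $\vec x_\Sc(t)=-\vec x_\G(t)$ in some inertial frame. Every history $\vec R(t)$ is realized by a symmetric motion. Any two inertial terminals move symmetrically in the frame where their velocities are opposite. We say that an interferometer has \emph{Doppler order} $p$ if
\be
\Delta=\text{const}+\co(\epsilon^p)
\ee
for all symmetric motions, with the same constant for all of them. Put $\mu:=\tau_l/R$. By the \emph{short-delay limit} we mean the part of $\Delta$ that is linear in the delays. We prove two statements.

(i) For every $n$, the echo interferometer gives $\Delta/\tau_l=\co(\epsilon^n+\epsilon^3\mu^2)$ on symmetric motions. It has Doppler order $n$ for $n\le4$, and for all $n$ in the short-delay limit.

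(ii) Consider any two-path interferometer with fixed delays at the terminals and at most $n$ crossings per path. If it responds to the red-shift, it cannot have Doppler order $n+1$, even in the short-delay limit. If it has order $n$, responds to the red-shift, and has $\Delta=0$ for identical terminals at rest, then it satisfies Eq.~\eqref{echo} for some $\tau_l\neq0$.

Two crossings are thus necessary and sufficient to remove the first-order Doppler effect with fixed delays. Three are necessary and sufficient for the second order, and four for the third.

\section{Phase-shift calculation in the post-Newtonian approximation}\label{s3}

{\it Notation.---}We use geometric optics in the metric $g_{00}=-1+2U+\co(\epsilon^4)$, $g_{0i}=\co(\epsilon^3)$, $g_{ik}=(1+2U)\delta_{ik}+\co(\epsilon^4)$. Lengths and times are measured in units of a typical range, and the delays are at most of order one. The positions of the terminals are smooth functions of $\epsilon t$, with $R$ bounded away from zero. Each time derivative therefore raises the order in $\epsilon$ by one. Remainders are understood at fixed $n$. The atmosphere and fiber dispersion are considered in Appendices~\ref{appA} and~\ref{appD}.

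On each terminal $X$ we use the time $s_X$ kept by its own delay line, in which one traversal lasts exactly $\tau_l$. We describe a violation of LPI by assigning to that traversal the proper duration $\tau_l(1+\alpha U_X+\delta_X)$, where $\delta_\G=0$ and $\delta_\Sc=\delta$. This reproduces Eq.~\eqref{phigr}. Then
\be
\frac{ds_X}{dt}=e^{-W_X},\quad W_X=(1+\alpha)U_X+\half v_X^2+\delta_X , \label{W}
\ee
with an error $\co(\epsilon^4)$ in $W_X$.

{\it An exact expression for the delay.---}As in Refs.~\cite{general,terno}, we trace both paths back from the detection event to the source. If they left it at times $E_A$ and $E_B$, then $\Delta=E_B-E_A$.

It is convenient to interpolate between them. For $|\xi|\le\half$, consider the path with delays $m_j+\xi b_j$ that ends at the same detection event. Let $s_j^{\rm in}$ and $s_j^{\rm out}$ be the local times at which visit $j$ begins and ends. They obey
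\be
s_j^{\rm in}=s_j^{\rm out}-m_j-\xi b_j,\qquad s_{j-1}^{\rm out}=F_j(s_j^{\rm in}), \label{chain}
\ee
where $F_j$ gives the emission time of crossing $j$ as a function of its reception time. The derivative $k_j:=F_j'$ is the ratio of the received to the emitted frequency. Differentiating Eq.~\eqref{chain} gives $\partial_\xi s_n^{\rm in}=-b_n$ and
\be
\partial_\xi s_{j-1}^{\rm in}=k_j\,\partial_\xi s_j^{\rm in}-b_{j-1}.
\ee
Since $s_0^{\rm in}$ equals $E_A$ at $\xi=\half$ and $E_B$ at $\xi=-\half$,
\be
\Delta=\int_{-1/2}^{1/2}g(\xi)\,d\xi,\qquad g(\xi):=\sum_{j=0}^n b_jK_j(\xi), \label{exact}
\ee
where $K_0:=1$ and $K_j:=k_1\cdots k_j$. This holds in any spacetime.

Two exact cases show the mechanism. For terminals at rest in a static field, $k_j$ alternates between $1+z$ and $(1+z)^{-1}$. For inertial terminals receding along a line, every $k_j$ has the same value $k$. Equations~\eqref{echo} and~\eqref{exact} give
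\be
\Delta_{\rm static}=\ttot\,z,\qquad \Delta_{\rm receding}=-\tau_l(1-k)^n .
\ee

{\it A single crossing.---}Label a crossing by the mean $t$ of its coordinate times of emission and reception. Let $\sigma=+1$ for an uplink and $\sigma=-1$ for a downlink, so that crossing $j$ has $\sigma=\sigma_j$. In Appendix~\ref{appB1} we show that
\be
\ln k=\rho(t)+\sigma\chi(t)+\co(\epsilon^4), \label{split}
\ee
where $\rho=-\dot R+\co(\epsilon^3)$ is the same in both directions and $\chi$ is given by Eq.~\eqref{chi}.

{\it The sum over the crossings.---}On the central path $\xi=0$, the condition on the $m_j$ in Eq.~\eqref{echo} makes the crossing times depend smoothly on $j$. As shown in Appendix~\ref{appB2}, it follows that
\be
K_j=P(j)\big[1+\half\sigma_j\chi(j)\big]+\co(\epsilon^4). \label{KP}
\ee
Here $P$ and $\chi$ are smooth functions of the index, and the $r$th derivative of $P$ is $\co(\epsilon^r)$. The weights $b_j$ take the $n$th finite difference of the smooth part, which is $\co(\epsilon^n)$, and add up the alternating part with a single sign. Evaluating both sums and integrating over $\xi$ (Appendix~\ref{appB3}) gives Eq.~\eqref{main}.

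{\it Comparison with the subtraction scheme.---}The same calculation applies to Eq.~\eqref{Sdef}. With $\vec v:=\vec v_\Sc-\vec v_\G$, it gives
\be
\frac{\mathcal S}{\omega_0\tau_l}=\delta+(1+\alpha)\Delta U+\half v^2-\dot R^2-\vec R\cdot\vec a_\G \label{Scorr}
\ee
up to $\co(\epsilon^3)$. Equation~(5) of Ref.~\cite{terno} contains two further terms, one of which can reach about $40\%$ of $|\Delta U|$ in a low orbit. Appendix~\ref{appB5} shows that they are spurious.

The term $\half v^2$ cannot be removed by choosing another function of the two phases of a pulse. An inertial SC that moves transversely with Lorentz factor $\gamma$ produces $k_1=\gamma$ and $k_2=1/\gamma$, exactly as a static frequency shift does. A third crossing is needed to tell the two apart.

\section{Estimates for a circular orbit}\label{s4}

We take the parameters of Ref.~\cite{terno}: a wavelength of 1550~nm and $\tau_l=6~\mu$s, so that $\omega_0\tau_l=7.3\times10^9$. Consider an overhead pass on a circular orbit at an altitude of 1500~km. We set $\alpha=\delta=0$ and neglect the rotation and oblateness of the Earth, as well as corrections of relative order $\mu$. Everything can then be evaluated in closed form.

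We have $v^2=U_\Sc=5.63\times10^{-10}$, $\Delta U=-1.33\times10^{-10}$ and $\eta:=r_\G/r_\Sc=0.809$. Let $\psi$ be the geocentric angle between the terminals, so that $\cos\psi$ falls from $1$ at the zenith to $\eta$ at the horizon. From $R^2=r_\Sc^2(1+\eta^2-2\eta\cos\psi)$ and $\dot\psi=v/r_\Sc$ we obtain $|\dot R|\le\eta v=1.9\times10^{-5}$ and
\begin{align}
\chi&=\Delta U+\half v^2(1-\eta\cos\psi),\nonumber\\
D_2&=\half v^2\eta\cos\psi-\dot R^2,\nonumber\\
D_3&=\tfrac14\dot R\big[v^2(1+\eta^2+3\eta\cos\psi)-6\dot R^2\big].
\end{align}
Maximizing over $\dot R$ and $\cos\psi$ separately gives $|D_3|<v^3/3$. Table~\ref{tab} collects the results.

\begin{table}[t]
\caption{Largest values over the pass. The Doppler term is the additive contribution to $\Delta/\tau_l$ in the first two rows and to $\Delta/\ttot$ in the others. The last column is the coherence time $5|\Delta|$ at which Eq.~\eqref{prob} gives $\mathcal V=0.99$.}\label{tab}
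\begin{ruledtabular}
\begin{tabular}{lccc}
Interferometer & Doppler term & $|\Delta|$ & Minimal $\tau_c$\\ \hline
One-way~\cite{terno} & $1.9\times10^{-5}$ & 0.12 ns & 0.6 ns\\
Two-way~\cite{terno} & $3.8\times10^{-5}$ & 0.23 ns & 1.2 ns\\
Echo, $n=2$ & $2.3\times10^{-10}$ & 2.6 fs & 13 fs\\
Echo, $n=3$ & $<4.5\times10^{-15}$ & 1.9 fs & 10 fs\\
Echo, $n=4$ & $\co(\epsilon^4)$ & 3.8 fs & 19 fs
\end{tabular}
\end{ruledtabular}
\end{table}

Between the zenith and the horizon, the two-way phase of Ref.~\cite{terno} changes by $2.8\times10^5$~rad. The phase of the $n=2$ echo goes from $+2.2$ to $-3.2$~rad, which is less than one fringe. For $n=3$ it goes from $-2.3$ to $-1.0$~rad, and $D_3$ contributes at most $0.13$~mrad. The coherence time that the motion allows is shortened by a factor of about $10^5$, so in practice the optical components will limit the bandwidth.

A velocity error of 1~mm/s biases a one-way experiment that is corrected from orbital data by up to $3\times10^{-12}$, or $2.5\%$ of $|\Delta U|$. The bias is at most $8\times10^{-17}$ for $n=2$, as it is for $\mathcal S$, and of order $10^{-21}$ for $n=3$. Position errors contribute about $10^{-16}$ per meter in all the schemes.

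With $N$ detected photons, the shot noise on $\chi$ is $1/(\omega_0\ttot\sqrt N)$. For $n=2$ this equals the noise of $\mathcal S/(\omega_0\tau_l)$ with $N$ two-way photons and a noiseless one-way measurement. Assume 40~dB of loss per crossing, as in Ref.~\cite{terno}, and lossless routing. A source of $10^9$ single photons per second then gives ten counts per second for $n=2$. A 10~W laser gives $10^{10}$ counts in about two minutes for $n=3$. Four crossings would require optical amplification or a better link.

\section{Conclusions}

The Doppler effect in a satellite red-shift interferometer can be cancelled by the arrangement of its delay lines. Each additional crossing of the link removes one more order, and no two-path design with fixed delays does better.

The round trip is the version suited to quantum light. It needs no detector on board, no reference measurement of the Doppler shift and no tracking of the delay. Since the wave packets themselves are realigned, broadband photons can be used on a moving satellite. The gravitational delay is then comparable to the total delay, whereas in the one-way scheme it is one part in $10^5$. This removes the first-order kinematic obstacle to the visibility test of Ref.~\cite{zych}. With bright light, a third crossing gives a fringe whose leading term contains no velocities.

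Two limitations remain. The loss grows exponentially with the number of crossings. Moreover, $\alpha$ enters only through $\delta+\alpha\Delta U$, because the delay lines are the clocks under test. As in Ref.~\cite{terno}, a bound on $\alpha$ therefore needs an eccentric orbit and lines that stay stable while $\Delta U$ varies. Our scheme does not relax that requirement.

\appendix

\section{Remarks on the setup}\label{appA}

{\it Routing.---}For $n=2$, label the paths by $(i_0,i_1,i_2)$, where $i_j=1$ for the long arm and $i_j=0$ for the short one. The arrival time is $(i_0+2i_1+i_2)\tau_l$. The central peak contains only $(0,1,0)$ and $(1,0,1)$, and on average carries a quarter of the detected light. The two adjacent peaks show the two-way Doppler phase of Ref.~\cite{vallone}. The SC needs a telescope to send the light back, in place of a retroreflector.

For any $n$, the unwanted paths can be avoided by switches. These need only resolve the bins, which are microseconds apart. Alternatively, $A$ and $B$ can be given orthogonal polarizations, provided that the birefringence of the link is calibrated. If each terminal recirculates the light in a single loop, the integer ratios in Eq.~\eqref{echo} hold by construction.

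The condition on the $m_j$ is not demanding. For $n=3$, an inequality adds $\frac14(m_1-m_2)\ddot R$ to Eq.~\eqref{main}, as follows from Eq.~\eqref{parts} below. On the orbit of Sec.~\ref{s4} this is about $2\times10^{-17}$ per nanosecond.

{\it Atmosphere.---}Let a thin layer above the GS add a delay $w(t)$ that varies little over $\tau_l$. For $n=2$ it changes $\Delta/\ttot$ by $\half[\dot w(t_{\rm down})-\dot w(t_{\rm up})]$ to first order, where $t_{\rm up}$ and $t_{\rm down}$ are the times at which the light crosses the layer. A steady drift cancels, while fluctuations faster than the round trip do not. The residual in $\mathcal S/(\omega_0\tau_l)$ is the same.

\section{Light propagation and detailed calculation of the signal}

\subsection{A single crossing}\label{appB1}

A crossing with midpoint $t$ and duration $T$ meets the SC at $t+\half\sigma T$ and the GS at $t-\half\sigma T$. With $\vec V:=\half(\vec v_\G+\vec v_\Sc)$, the standard light-time equation~\cite{blanchet} reads
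\be
T=\Big|\vec R+\sigma T\vec V+\tfrac18T^2(\vec a_\Sc-\vec a_\G)\Big|+2\!\int\! U\,dl+\co(\epsilon^3).
\ee
At this order the integral runs along the straight segment between $\vec x_\G(t)$ and $\vec x_\Sc(t)$. Solving by iteration,
\be
T=R+\sigma\vec R\cdot\vec V+T^{(2)}+\co(\epsilon^3), \label{T}
\ee
where
\begin{align}
T^{(2)}={}&\half RV^2+\frac{(\vec R\cdot\vec V)^2}{2R}\nonumber\\
&+\tfrac18R\,\vec R\cdot(\vec a_\Sc-\vec a_\G)+2\!\int\! U\,dl
\end{align}
does not depend on $\sigma$. The term $\sigma\vec R\cdot\vec V$ is the familiar nonreciprocity of two-way time transfer.

Emission and reception occur at $t\mp\half T$. By Eq.~\eqref{W},
\be
\ln k=\ln\frac{1-\half\dot T}{1+\half\dot T}+W_{\rm rec}\big(t+\half T\big)-W_{\rm em}\big(t-\half T\big).
\ee
Expanding through $\epsilon^3$ gives Eq.~\eqref{split}, with
\begin{align}
\rho&=-\dot R-\dot T^{(2)}-\tfrac1{12}\dot R^3+\half R(\dot W_\G+\dot W_\Sc),\\
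\chi&=W_\Sc-W_\G-\frac{d}{dt}(\vec R\cdot\vec V).
\end{align}
Now
\be
\frac{d}{dt}(\vec R\cdot\vec V)=\half(v_\Sc^2-v_\G^2)+\half\vec R\cdot(\vec a_\G+\vec a_\Sc).
\ee
The squared velocities cancel against those in $W_\Sc-W_\G$, and Eq.~\eqref{chi} follows.

\subsection{The central path}\label{appB2}

Let $t_j$ be the midpoint of crossing $j$ at $\xi=0$. The terms $\sigma\vec R\cdot\vec V$ of two successive crossings cancel up to $\co(\epsilon^2)$. Hence Eqs.~\eqref{echo} and~\eqref{T} give
\be
t_{j+1}-t_j=\half\big[\Theta(t_j)+\Theta(t_{j+1})\big]+\co(\epsilon^2). \label{trap}
\ee
Define $t(x)$ by $dt/dx=\Theta(t)$ and $t(\half)=t_1$, and let primes denote $d/dx=\Theta\,d/dt$. Since $t'''=\co(\epsilon^2)$, the trapezoidal rule shows that the values $t(j-\half)$ also satisfy Eq.~\eqref{trap}. As $\dot\Theta=\co(\epsilon)$, induction on $j$ gives $t_j=t(j-\half)+\co(\epsilon^2)$.

We now regard $\rho$ and $\chi$ as functions of $x$. Because $\dot\rho=\co(\epsilon^2)$,
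\be
\ln k_j=\rho(j-\half)+\sigma_j\chi(j-\half)+\co(\epsilon^4).
\ee
Both terms telescope. If we put
\be
\ln P(x):=\half\chi(0)+\int_0^x\big(\rho-\tfrac1{24}\rho''\big)\,dx,
\ee
then Taylor expansion about $j-\half$ gives
\begin{align}
\rho(j-\half)&=\ln P(j)-\ln P(j-1)+\co(\epsilon^5),\nonumber\\
\sigma_j\chi(j-\half)&=\half\big[\sigma_j\chi(j)-\sigma_{j-1}\chi(j-1)\big]+\co(\epsilon^4).\nonumber
\end{align}
Summing, with $\sigma_0=-1$, and exponentiating proves Eq.~\eqref{KP}.

Next insert Eq.~\eqref{KP} into $g(0)$ and expand about $x=n/2$. The binomial coefficients are symmetric about that point, so
\begin{align}
\sum_j\sigma_j\binom njP(j)&=(-1)^{n-1}P^{(n)}+\co(\epsilon^{n+2}),\nonumber\\
\half\sum_j\binom njP(j)\chi(j)&=2^{n-1}P\chi+\co(\epsilon^4).\nonumber
\end{align}
For $n\ge2$ this yields
\be
\frac{g(0)}{\ttot}=P\Big[\chi+\big(-\half\big)^{n-1}\frac{P^{(n)}}{P}\Big]_{x=n/2}+\co(\epsilon^4). \label{g0}
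\ee
From $P'/P=-\dot R+\co(\epsilon^3)$ we obtain
\begin{align}
P(n/2)&=1-\tfrac n2\dot R+\co(\epsilon^2),\nonumber\\
P''/P&=\dot R^2-\Theta\ddot R+\co(\epsilon^4),\nonumber\\
P'''/P&=-\Theta^2\dddot R+2\Theta\dot R\ddot R-\dot R^3+\co(\epsilon^5), \label{Pder}
\end{align}
while $P^{(n)}=\co(\epsilon^4)$ for $n\ge4$. The time $t(n/2)$ differs by $\co(\epsilon)$ from the instant specified after Eq.~\eqref{Dn}. That shift changes Eq.~\eqref{g0} only at order $\epsilon^4$.

\subsection{Finite separation of the time bins}\label{appB3}

For terminals at rest, path $A$ leads on crossing $j$ by
\be
d_j:=\sum_{i=j}^n b_i=\sigma_j\binom{n-1}{j-1}\tau_l . \label{dj}
\ee
Since $\sum_jb_j=0$, summation by parts gives
\be
g=\sum_{j=1}^n d_j(K_j-K_{j-1}). \label{parts}
\ee
Each map in Eq.~\eqref{chain} has first derivative $1+\co(\epsilon)$ and second derivative $\co(\epsilon^2)$, and so does the map from $s_j^{\rm in}$ to $t_j$. Thus $\partial_\xi t_j=-d_j+\co(\epsilon\tau_l)$ and $\partial_\xi^2t_j=\co(\epsilon^2\tau_l^2)$. By Eq.~\eqref{split}, $\partial_\xi\ln k_j=\co(\epsilon^2\tau_l)$ and
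\be
\partial_\xi^2(K_j-K_{j-1})=-d_j^2\,\dddot R+\co(\epsilon^4\tau_l^2),
\ee
uniformly in $\xi$. Integrating Eq.~\eqref{parts} over $\xi$ gives
\be
\Delta=g(0)-\frac{\dddot R}{24}\sum_{j=1}^nd_j^3+\co(\epsilon^4\tau_l^3). \label{finite}
\ee
For even $n$ the sum vanishes, because $d_{n+1-j}=-d_j$. For $n=3$ it equals $-6\tau_l^3$. Equations~\eqref{g0}, \eqref{Pder} and~\eqref{finite} together prove Eqs.~\eqref{main}--\eqref{Dn}.

\subsection{Symmetric motion at all orders}\label{appB4}

In a symmetric motion the origins of the local times can be chosen so that all the $F_j$ coincide. They have the form $F(s)=s-f(\epsilon s,\epsilon)$ with $f$ smooth. On the central path put $z_j:=(\epsilon s_j^{\rm in},K_j)$. Then $z_{j-1}=\mathcal M(z_j)$, where
\be
\mathcal M(\vartheta,K)=\Big(\vartheta-\epsilon f(\vartheta,\epsilon)-\epsilon m,\ \frac{K}{1-\epsilon\,\partial_\vartheta f(\vartheta,\epsilon)}\Big).
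\ee
We have set $m_0=m$, which affects no $K_j$. The map $\mathcal M$ is the same at every step and is the identity at $\epsilon=0$.

For a smooth function $h(z,\epsilon)$ define $\mathcal Dh:=h\circ\mathcal M-h$. This equals $\epsilon$ times a smooth function, so $\mathcal D^nh=\co(\epsilon^n)$. Taking $h(\vartheta,K)=K$, we find
\be
g(0)=-\tau_l\,(\mathcal D^nh)(z_n)=\tau_l\,\co(\epsilon^n).
\ee
Together with Eq.~\eqref{finite}, this proves statement~(i).

\subsection{The signal of the subtraction scheme}\label{appB5}

The phases $\varphi_{\rm SC}$ and $\varphi_{\rm GS}$ correspond to $b=(-\tau_l,\tau_l)$ and to $b=(-\tau_l,0,\tau_l)$ with $m_1=0$. They are taken on the same pulse, so their central uplinks agree in time within $\co(\epsilon\tau_l)$. Up to $\co(\epsilon^3)$, Eq.~\eqref{exact} gives
\be
\frac{\mathcal S}{\omega_0\tau_l}=\half(-1+2K_1-K_2)=\chi+\half(R\ddot R-\dot R^2),
\ee
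where we used Eq.~\eqref{g0} with $n=2$ and $m=0$. The identity $R\ddot R=v^2-\dot R^2+\vec R\cdot(\vec a_\Sc-\vec a_\G)$ turns this into Eq.~\eqref{Scorr}. As a check, the same formulas give $\dot R^2-v^2+2\vec R\cdot\vec a_\G$ for the kinematic part of $k_2-k_1$, in agreement with Eq.~(15) of Ref.~\cite{qin}.

Equation~(5) of Ref.~\cite{terno} exceeds Eq.~\eqref{Scorr}, at $\delta=0$, by
\be
2\,\vec v_{\G\perp}\cdot\vec v_\perp-\frac{\tau_l}{4R}v_\perp^2, \label{diff}
\ee
where $\perp$ denotes the part normal to $\vec R$. The first term violates Lorentz invariance. For inertial terminals with transverse relative speed $v$ and $\tau_l\to0$, it makes the signal $\half v^2$ in the rest frame of the GS and $-\frac32v^2$ in that of the SC. For $v_\G=350$~m/s and $v=7$~km/s it reaches $5\times10^{-11}$.

Both terms can be traced to Appendix~B of that paper, whose notation we use in this paragraph. The downlink direction is $-\hat n_{12}+\epsilon\vec\nu_1+\epsilon^2\vec\nu_2$. Its normalization requires $2\hat n_{12}\cdot\vec\nu_2=+\nu_1^2$, but the opposite sign is used for both returning beams. In addition, the term $v_\perp^2\tau_l^2/T^2$ is dropped from $\nu_1'^2$, although it is later multiplied by $T/\tau_l$. Restoring the sign and this term removes exactly the expression~\eqref{diff}. The first-order cancellation found in Ref.~\cite{terno} is unaffected.

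\section{Optimality of the binomial delays}\label{appC}

Consider an arbitrary two-path interferometer with fixed delays. We place the source at the GS, since the other case follows by exchanging the terminals. If the paths cross the link different numbers of times, $\Delta$ depends on $R$ even at rest, and the Doppler order is zero. We may therefore assume that both cross it $n$ times. A design with fewer crossings obeys the corresponding stronger bound.

The $b_j$ and $m_j$ are now arbitrary, and we again put $d_j:=\sum_{i\ge j}b_i$. By Eq.~\eqref{exact}, the response to a static frequency shift is $\partial\Delta/\partial z=\sum_{j\ \rm odd}b_j$. It vanishes if $d_1=\dots=d_n=0$.

Take the symmetric motion along a line with
\be
R(t)=R_0+(\epsilon t)^q,\qquad q\ge1,
\ee
and let the detection occur at $t=0$. The speeds are $\co(\epsilon^q)$, so time dilation enters only at order $\epsilon^{2q}$. A crossing with midpoint $t$ lasts
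\be
T=R_0+\epsilon^qh_q(t)+\co(\epsilon^{2q}),
\ee
where $h_q(t):=\half[(t-\half R_0)^q+(t+\half R_0)^q]$. Hence
\be
\Delta=\sum_{j=0}^nb_j+\epsilon^q\sum_{j=1}^n\big[h_q(t_j^A)-h_q(t_j^B)\big]+\co(\epsilon^{2q}).
\ee
Here the unperturbed midpoints are
\be
t_j^{A,B}=-u_jR_0-M_j\mp\half d_j ,
\ee
with $u_j:=n-j+\half$ and $M_j:=\sum_{i\ge j}m_i$.

The polynomial $h_q$ is monic of degree $q$. By induction on $q$, Doppler order $p$ therefore requires
\be
\sum_{j=1}^n(t_j^A)^q=\sum_{j=1}^n(t_j^B)^q,\qquad q=1,\dots,p-1. \label{pte}
\ee
These are polynomial identities in $R_0$. The coefficients of $R_0^{q-1}$ and $R_0^{q-2}$ give
\begin{align}
\sum_{j=1}^nd_ju_j^r&=0,& 0\le r&\le p-2, \label{c1}\\
\sum_{j=1}^nd_jM_ju_j^r&=0,& 0\le r&\le p-3. \label{c2}
\end{align}
Equation~\eqref{c1} is the part of Eq.~\eqref{pte} that is linear in the delays, so it is also necessary in the short-delay limit.

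If $p=n+1$, Eq.~\eqref{c1} is a nonsingular Vandermonde system. Then every $d_j$ vanishes, and the interferometer does not respond to the red-shift.

If $p=n$, the solutions of Eq.~\eqref{c1} form a line. It is spanned by Eq.~\eqref{dj}, because a finite difference of order $n-1$ annihilates the polynomials of degree at most $n-2$. This fixes $b_1,\dots,b_n$ up to the scale $\tau_l$, which is nonzero if there is a response. The condition $\Delta=0$ at rest fixes $b_0$.

Finally, let $n\ge2$. All the $d_j$ are nonzero, so Eq.~\eqref{c2} imposes $n-2$ independent conditions on $(M_1,\dots,M_n)$. By Eq.~\eqref{c1}, $M_j=1$ and $M_j=u_j$ are solutions, and they therefore span all solutions. Thus $m_j=M_j-M_{j+1}$ is constant for $1\le j\le n-1$. This proves statement~(ii).

\section{Unequal and dispersive delay lines}\label{appD}

{\it Mismatch.---}Equation~\eqref{main} includes any slowly varying $\delta=\co(\epsilon^2)$. For a larger constant mismatch, multiply all the SC delays by $1+\delta$. Differentiating as in Sec.~\ref{s3} gives
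\be
\frac{\partial\Delta}{\partial\delta}=\sum_{j\ \rm odd}\Big[(m_j+\half b_j)K_j^A-(m_j-\half b_j)K_j^B\Big].
\ee
On both paths $K_j=1-j\dot R+\co(\epsilon^2)$. For $n\ge2$ we have $\sum_{j\ \rm odd}b_j=\ttot$ and $\sum_{j\ \rm odd}jb_j=\half n\ttot$. Hence, for $m_j=\co(\tau_l)$, Eq.~\eqref{main} remains valid with an extra remainder $\co(\delta\epsilon^2)$.

The first-order Doppler effect thus returns only through the product $\delta\dot R$. Short packets require $|\delta|\ttot\ll\tau_c$, which is a static adjustment. Setting the SC line once to the central fringe of broadband light leaves $\delta$ at a few parts in $10^{10}$ for the parameters of Sec.~\ref{s4}.

{\it Dispersion.---}Let one traversal of either line add the spectral phase $\theta(\omega)$, with $\theta'(\omega_0)=\tau_l$. In geometric optics, the phase of the path $\xi$ is the stationary value of
\be
-\omega_0s_0^{\rm in}+\sum_{j=0}^n\Big[\frac{m_j+\xi b_j}{\tau_l}\,\theta(\Omega_j)-\Omega_j\big(s_j^{\rm out}-s_j^{\rm in}\big)\Big]
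\ee
with respect to the frequencies $\Omega_j$ and the times $s_j^{\rm in}$, where $s_{j-1}^{\rm out}=F_j(s_j^{\rm in})$. Stationarity gives $\Omega_j=\omega_0K_j$, and only the explicit dependence on $\xi$ contributes to the derivative. Equation~\eqref{exact} is therefore replaced by
\be
\varphi=\int_{-1/2}^{1/2}\sum_{j=0}^n\frac{b_j}{\tau_l}\,\theta(\omega_0K_j)\,d\xi .
\ee

Put $\kappa:=\omega_0\theta''(\omega_0)/\tau_l$. Dispersion shifts the crossing times by $\co(\epsilon)$, which changes $K_j$ only at order $\epsilon^3$. At order $\epsilon^2$ the phase gains the single term $\half\omega_0\kappa\dot R^2\sum_jj^2b_j$.

For $n=2$ this adds $-\half\kappa\dot R^2$ to $D_2$, and the same term must be added to Eq.~\eqref{Scorr}. Standard fiber at 1550~nm has a group-velocity dispersion near $-22$~ps$^2$/km, so $\kappa\approx-5\times10^{-3}$. The correction then reaches about 14~mrad in the example of Sec.~\ref{s4}. For $n\ge3$ the sum vanishes, so dispersion changes only the terms of order $\epsilon^3$ and higher.

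\section{Visibility of the fringes}\label{appE}

Let the source emit in the normalized temporal mode $\mathcal A(s)e^{-i\omega_0s}$. Apart from a loss factor, which we take to be equal on the two paths, path $X$ transforms it into
\be
\Psi_X(s)=\sqrt{E_X'(s)}\;\mathcal A\big(E_X(s)\big)\,e^{-i\omega_0E_X(s)},
\ee
where $s$ is now the detection time. The optics is linear, so this applies to a single photon as well as to a classical pulse. After a balanced beam splitter, the conditional probabilities are $\half(1\pm\operatorname{Re}\int\Psi_B^*\Psi_A\,ds)$.

With $E:=E_B(s)$ as the integration variable, the overlap is
\be
\int\sqrt{1-\frac{d\Delta}{dE}}\;\mathcal A^*(E)\,\mathcal A(E-\Delta)\,e^{i\omega_0\Delta}\,dE .
\ee
For $n\ge2$ we have $d\Delta/dE=\co(\epsilon^3\mu)$, so the variation of $\Delta$ and of $\omega_0\Delta$ across a packet is negligible. Taking $\mathcal A(E)=(\pi\tau_c^2)^{-1/4}e^{-E^2/2\tau_c^2}$ gives Eq.~\eqref{prob}.

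The Gaussian overlap is the same as in Refs.~\cite{vallone,terno}. There $\Delta=\co(\epsilon\tau_l)$, so high visibility requires $\tau_c\gg\epsilon\tau_l$. In the echo interferometer it requires only $\tau_c\gg\epsilon^2\ttot$.

\begin{thebibliography}{99}

\bibitem{cow} R. Colella, A. W. Overhauser, and S. A. Werner, Phys. Rev. Lett. \textbf{34}, 1472 (1975).

\bibitem{zych} M. Zych, F. Costa, I. Pikovski, T. C. Ralph, and \v{C}. Brukner, Class. Quantum Grav. \textbf{29}, 224010 (2012).

\bibitem{rideout} D. Rideout \textit{et al.}, Class. Quantum Grav. \textbf{29}, 224011 (2012).

\bibitem{pallister} S. Pallister \textit{et al.}, arXiv:1611.01327.

\bibitem{dsql} M. Mohageg \textit{et al.}, EPJ Quantum Technol. \textbf{9}, 25 (2022); \textbf{12}, 78 (2025).

\bibitem{wu} H.-N. Wu \textit{et al.}, Phys. Rev. Lett. \textbf{133}, 020201 (2024).

\bibitem{mieling} T. B. Mieling, T. Morling, C. Hilweg, and P. Walther, arXiv:2507.21808.

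\bibitem{will} C. M. Will, Living Rev. Relativ. \textbf{17}, 4 (2014).

\bibitem{brodutch} A. Brodutch, A. Gilchrist, T. Guff, A. R. H. Smith, and D. R. Terno, Phys. Rev. D \textbf{91}, 064041 (2015).

\bibitem{general} D. R. Terno, G. Vallone, F. Vedovato, and P. Villoresi, arXiv:1911.05156.

\bibitem{vallone} G. Vallone \textit{et al.}, Phys. Rev. Lett. \textbf{116}, 253601 (2016).

\bibitem{terno} D. R. Terno, F. Vedovato, M. Schiavon, A. R. H. Smith, P. Magnani, G. Vallone, and P. Villoresi, \textit{Proposal for an optical interferometric measurement of the gravitational red-shift with satellite systems}, arXiv:1811.04835. Equation and appendix numbers refer to the arXiv text with this title.

\bibitem{gpa} R. F. C. Vessot \textit{et al.}, Phys. Rev. Lett. \textbf{45}, 2081 (1980).

\bibitem{linet} B. Linet and P. Teyssandier, Phys. Rev. D \textbf{66}, 024045 (2002).

\bibitem{blanchet} L. Blanchet, C. Salomon, P. Teyssandier, and P. Wolf, Astron. Astrophys. \textbf{370}, 320 (2001).

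\bibitem{qin} C.-G. Qin \textit{et al.}, arXiv:2508.19886 (version of August 2026).

\bibitem{chapman} J. C. Chapman, C. C. W. Lim, and P. G. Kwiat, arXiv:1908.09018.

\bibitem{gressani} S. Gressani, L. Furfaro, E. Kerstel, and J.-M. Merolla, arXiv:2611.24369.

\bibitem{hahn} E. L. Hahn, Phys. Rev. \textbf{80}, 580 (1950).

\bibitem{hore} P. J. Hore, J. Magn. Reson. \textbf{55}, 283 (1983).

\bibitem{kc} M. Kasevich and S. Chu, Phys. Rev. Lett. \textbf{67}, 181 (1991).

\bibitem{dk} B. Dubetsky and M. A. Kasevich, Phys. Rev. A \textbf{74}, 023615 (2006).

\bibitem{tdi} M. Vallisneri, Phys. Rev. D \textbf{72}, 042003 (2005).

\bibitem{pte} P. Borwein and C. Ingalls, Enseign. Math. \textbf{40}, 3 (1994).

\end{thebibliography}

\end{document}
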